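# Rotation Domains on Rational Surfaces: A Short Proof of the Bedford–Kim Theorem

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

The Fatou set of an automorphism $H$ of a compact complex surface is the largest open set on which the maps $H^k$, $k\ge0$, form a normal family. An invariant component is a *rotation domain of rank $d$* if the closure of these maps is a compact $d$-dimensional group of automorphisms of it.

Rotation domains can coexist with positive entropy. McMullen found examples on $K3$ surfaces [M1], and examples on rational surfaces appear in [M2] and [BK1]. In [BK2], Bedford and Kim found a rotation domain containing both a curve of fixed points and isolated fixed points, and they linearized it globally. We give a shorter proof of their theorem.

Let $n\ge4$, $m\ge1$, or $n=3$, $m\ge2$, and put $N=nm$. Let $\epsilon_k=1$ if $n\mid k$, and $\epsilon_k=-1$ otherwise. The polynomial $\chi_{n,m}$ of [BK2] is
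$$\chi(t)=\sum_{k=0}^N\epsilon_kt^k,\qquad\text{and}\qquad \chi(1)=2m+1-nm<0.\tag{0.1}$$
Let $\delta$ be any root of $\chi$ of modulus 1 that is not a root of unity. For $(n,m)=(4,1)$, one such root is given by $\delta+\delta^{-1}=(1-\sqrt{13})/2$, since this number lies in $(-2,2)$ and its conjugate does not. For $0<j<n$ prime to $n$, put
$$c=2\sqrt\delta\cos(j\pi/n),\qquad \lambda=(-1)^j(\sqrt\delta)^{-n},\qquad f(x,y)=(y,\,-\delta x+cy+1/y).$$

Let $\Sigma_0\subset\mathbf P^2$ be the line at infinity. The surface $\pi:\mathcal X\to\mathbf P^2$ of [BK2] is built in three steps, with centers specified in §1. One blows up $n$ points $p_s\in\Sigma_0$, with fibers $\mathcal F^1_s$; then one point of each $\mathcal F^1_s$, with fibers $\mathcal F^2_s$; then $m$ points of each $\mathcal F^2_s$. Strict transforms keep their names, and we set
$$D=\Sigma_0\cup\bigcup_s(\mathcal F^1_s\cup\mathcal F^2_s).$$

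**Theorem A.** *The map $H=f^n$ is an automorphism of $\mathcal X$ with positive entropy, and $D$ lies in a rotation domain $U$ of rank 1. Every point of $U$ lies on an invariant (Siegel) disk in $U$ that $H$ rotates by an irrational angle.*

The linear model $\pi:\mathcal L\to\mathbf P^2$ shares the first two steps with $\mathcal X$. Its last step consists of $m$ successive blowups on each $\mathcal F^2_s$, at fixed points of the scalar map $L=\lambda^{-1}I$ (see §4).

**Theorem B.** *There is a biholomorphic map $\Phi$ of $U$ onto a domain $\Omega\subset\mathcal L$ with $\Phi\circ H=L\circ\Phi$. All periodic points of $H$ in $U$ lie in $D\subset\pi^{-1}\Sigma_0$. The domain $\Omega'=\pi(\Omega)-\Sigma_0\subset\mathbf C^2$ is pseudoconvex. It is also circled and complete at infinity, that is, $\zeta\Omega'\subset\Omega'$ whenever $|\zeta|\ge1$.*

These are Theorems A and B of [BK2], with one addition and one correction. The addition is that $\mathcal F^2_s\subset U$, which is left undecided there. For $m=1$ our model is exactly that of [BK2]. For $m\ge2$ the addition forces $m$ blowups in the last step, where the arXiv version of [BK2] has one; see Remark 4.3.

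The proof has two ideas. First, an invariant negative rational curve lies in the Fatou set as soon as one neutral fixed point on it does. This follows from one Cauchy estimate, and it replaces the analysis of resonant monomials in [BK2, §4]. Second, Levi's theorem extends the circle action on $U$ to an action of the punctured disk, and then $\Phi$ is given on all of $U$ by a Koenigs-type limit. This replaces the leafwise continuation, Ahlfors currents and properness argument of [BK2, §5]. The classical theorems we use are stated where they are needed.

Besides the examples, we take from [BK2] the use of the theorems of Siegel and Baker, and the Laurent series argument in Theorem 4.1. A convergence argument along $\mathcal F^1_s$, related to our Cauchy estimate, occurs in their Theorem 4.9. Favre and Ruggiero [FR] lift automorphisms through quotient singularities, and Iwasaki [I] combines such lifts with Siegel's theorem, in the non-resonant case, to find rotation domains on $K3$ surfaces. Linearization by averaging goes back to Cartan and Bochner. The group of limit maps in Proposition 3.1 is a standard device; see [BS] and [BK2, §1].

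In §1 we construct the automorphism, and in §2 we show that $D$ is in the Fatou set. The action of the disk is obtained in §3, and Theorems A and B are completed in §4.

## §1. Rational automorphisms

Write $f=\sigma\circ M$, where
$$M(x,y)=(y,-\delta x+cy),\qquad \sigma(x,y)=(x,y+1/x).$$
The eigenvalues of $M$ are $\sqrt\delta\,e^{\pm\pi ij/n}$. So $M^n=\lambda^{-1}I$, and $M$ acts on $\Sigma_0$ as a rotation of order $n$. Put $(x_s,y_s)=M^{-s}(x,y)$. Since $\{x=0\}$ is not an eigenline, the lines $\Lambda_s=\{x_s=0\}$, $s \bmod n$, are distinct. We have $\Lambda_0=\{x=0\}$ and $\Lambda_{n-1}=\{y=0\}$.

Let $\mathcal Y$ be obtained by blowing up the points $p_s=\Lambda_s\cap\Sigma_0$ and then the points $\Lambda_s\cap\mathcal F^1_s$. On $\mathcal Y$ we write $p_s=\Sigma_0\cap\mathcal F^1_s$ and $q_s=\mathcal F^1_s\cap\mathcal F^2_s$. The functions
$$t_s=1/y_s,\qquad z_s=\delta^sx_sy_s$$
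are coordinates along $\mathcal F^2_s-q_s=\{t_s=0\}$. Since $\lambda^2\delta^n=1$, the function $z_s$ depends only on $s\bmod n$. The map $M$ is an automorphism of $\mathcal Y$, and $z_{s+1}\circ M=\delta z_s$.

**Lemma 1.1.** *The birational map $\sigma$ of $\mathcal Y$ takes each component of $D$ onto itself, and it acts on $\mathcal F^2_s$ by $z_s\mapsto z_s+\epsilon_s$. It is locally biholomorphic along $\mathcal F^2_s-q_s$, apart from the points $z_0=0,-1$ of $\mathcal F^2_0$. After the points $z_0=\pm1$ of $\mathcal F^2_0$ are blown up, $\sigma$ takes the fiber over $-1$ onto $\Lambda_0$, and $\Lambda_0$ onto the fiber over $1$.*

*Proof.* In the chart $(t,w)=(1/x,y/x)$ we have $\sigma(t,w)=(t,w+t^2)$, which is tangent to the identity along $\Sigma_0$. So for $s\neq0$ it fixes $\mathcal F^1_s$ pointwise and lifts biholomorphically through both blowups. Write $M^s(0,1)=(\alpha,\beta)$, so that $\delta^sx_s=\beta x-\alpha y$. Then
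$$z_s\circ\sigma=(\delta^sx_s-\alpha/x)(y_s+\mathrm{const}/x).$$
On $\mathcal F^2_s$ we have $x_s=1/x=0$ and $x/y_s=\alpha$, so this expression equals $z_s-1$.

Now let $s=0$. At a generic point of $\mathcal F^1_0=\{t_0=0\}$ we have $\sigma(x,t_0)=(x,t_0/(1+t_0/x))$, so $\mathcal F^1_0$ is preserved. At points of $\mathcal F^2_0$ with $z_0\ne0,\infty$, the pair $(x,z_0)$ is a coordinate system, and $\sigma(x,z_0)=(x,z_0+1)$. Finally, the blowup of the point $z_0=\mp1$ has the chart $(x,(z_0\pm1)/x)=\sigma^{\pm1}(x,y)$, which gives the last assertion. ∎

Thus $f$ maps $\mathcal F^2_{k-1}$ to $\mathcal F^2_k$ by $z\mapsto\delta z+\epsilon_k$. Let $e_0\in\mathcal F^2_0$ be the point $z=1$, and let $e_1,e_2,\dots$ be its successive images under these affine maps. Then $e_N\in\mathcal F^2_0$ is the point
$$z=\sum_{k=0}^N\epsilon_k\delta^{N-k}=\chi(\delta)=0.$$
So the return map of $\mathcal F^2_0$ does not fix $e_0$. Its multiplier $\delta^n$ is not a root of unity, and hence $e_0,\dots,e_N$ are distinct. Let $\mathcal X$ be the blowup of $\mathcal Y$ at $e_0,\dots,e_{N-1}$, with fibers $E_0,\dots,E_{N-1}$. In $\mathcal X$,
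$$\Sigma_0\cdot\Sigma_0=1-n,\qquad \mathcal F^1_s\cdot\mathcal F^1_s=-2,\qquad \mathcal F^2_s\cdot\mathcal F^2_s=-1-m.\tag{1.1}$$

**Proposition 1.2.** *The map $f$ is an automorphism of $\mathcal X$. Its iterate $H=f^n$ preserves each component of $D$ and fixes $\Sigma_0$ pointwise, with normal multiplier $\lambda$.*

*Proof.* For $0<k<N$ we have $e_k\ne e_0,e_N$, so by Lemma 1.1 the map $f$ of $\mathcal Y$ is locally biholomorphic at $e_{k-1}$. Together with the rest of that lemma, this shows that $f$ permutes the components of $D$ and maps
$$\Lambda_{n-1}\to E_0\to E_1\to\cdots\to E_{N-1}\to\Lambda_0.\tag{1.2}$$
Also $f$ is injective on $\mathbf C^2-\Lambda_{n-1}$, so it contracts no curve of $\mathcal X$. Hence $f^{-1}$ is a birational morphism between smooth surfaces with the same Picard number, and so is an isomorphism. At a generic point of $\Sigma_0$, $\sigma$ is tangent to the identity, so $H$ agrees with $M^n=\lambda^{-1}I$ to first order. ∎

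**Proposition 1.3.** *$H$ has positive entropy, and every $H$-invariant compact curve lies in $D$.*

*Proof.* The components of $\mathcal X-\mathbf C^2$ form a basis of $\mathrm{Pic}(\mathcal X)$. Let $S$ be the span of the components of $D$. Then $E_0,\dots,E_{N-1}$ is a basis of $\mathrm{Pic}(\mathcal X)/S$.

The function $x$ is a local equation of $\mathcal F^2_0$ at the centers $e_k$ with $n\mid k$, and $1/x$ is a local equation of $\mathcal F^2_k$ at the other centers. So, apart from components of $D$, the divisor of $x$ is $\Lambda_0+\sum_{k<N}\epsilon_kE_k$. By (1.2), $f_*$ acts on $\mathrm{Pic}(\mathcal X)/S$ as the companion matrix of $\chi$. Since $\chi(1)<0$, it has an eigenvalue greater than 1. The entropy is at least the logarithm of the spectral radius on cohomology [Y], so it is positive.

Suppose an irreducible curve not contained in $D$ is periodic, and let $C$ be the sum of the curves in its $f$-orbit. By (1.2) these are not all among the $E_k$, so $\pi_*C$ has degree $d>0$. Since $\chi(1)\neq0$, the class of $C$ lies in $S$, and its coefficient on $\Sigma_0$ is $d$. By (1.1), the divisor
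$$Z=(2m+1)\Sigma_0+\sum_s\big((m+1)\mathcal F^1_s+\mathcal F^2_s\big)$$
satisfies $Z\cdot\mathcal F^1_s=Z\cdot\mathcal F^2_s=0$ and $Z\cdot\Sigma_0=\chi(1)$. Thus $Z\cdot C=d\chi(1)<0$. This is impossible for effective divisors with no common component. ∎

## §2. Linearization along invariant curves

We use two classical theorems.

*Grauert* [G]. A smooth rational curve of self-intersection $-d<0$ in a complex surface has a neighborhood biholomorphic to a neighborhood of the zero section of $\mathcal O(-d)$.

*Siegel and Baker.* Let $\mu$ be an algebraic number of modulus 1 that is not a root of unity. Then $|\mu^k-1|\ge\varepsilon k^{-\tau}$ for some $\varepsilon,\tau>0$ and all $k\ge1$ [Ba, Theorem 3.1]. Consequently every holomorphic germ $w\mapsto\mu w+O(|w|^2)$ of $(\mathbf C^2,0)$ is holomorphically linearizable (see [P]).

Recall that $\mathcal O(-d)$ is the quotient of the blowup of $\mathbf C^2$ at $0$ by the group $G$ of $d$th roots of unity. Its standard charts are $(w_2/w_1,w_1^d)$ and $(w_1/w_2,w_2^d)$.

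**Lemma 2.1.** *Let $C$ be a smooth $H$-invariant rational curve with $C\cdot C=-d<0$. Let $e\in C$ be a fixed point whose tangential and normal multipliers $\alpha,\beta$ have modulus 1. Suppose that either*

*(i) $H|_C$ is the identity, and $\beta$ is algebraic and not a root of unity; or*

*(ii) $e$ is in the Fatou set.*

*Then near $C$, $H$ is conjugate to the automorphism of $\mathcal O(-d)$ given in the standard charts by $\mathrm{diag}(\alpha,\beta)$ and $\mathrm{diag}(\alpha^{-1},\alpha^d\beta)$, with $e$ the origin of the first chart. In particular, $C$ lies in the Fatou set.*

*Proof.* By Grauert's theorem there are a neighborhood $T$ of $C$ and a covering $\rho:B-0\to T-C$ with group $G$, where $B\subset\mathbf C^2$ is the unit ball. We may assume that $e$ corresponds to the direction of the $w_1$-axis.

Punctured balls are simply connected, so $H$ and $H^{-1}$ lift near $0$, and the lifts extend across $0$. We obtain a biholomorphic germ $h$ of $(\mathbf C^2,0)$ with $\rho\circ h=H\circ\rho$. It commutes with each $\gamma\in G$, because $h\gamma h^{-1}$ is a deck transformation with the same derivative as $\gamma$. The eigenvalues $\mu_1,\mu_2$ of $J=h'(0)$ satisfy $\mu_2/\mu_1=\alpha$ and $\mu_1^d=\beta$, so they have modulus 1.

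We claim that the Taylor series of the germs $h^k$, $k\ge0$, converge and are uniformly bounded on one neighborhood of $0$. In case (i) we have $J=\mu_1I$, and the claim follows from Siegel's theorem.

In case (ii), all the maps $H^k$ send one neighborhood of $e$ into $T$. So there is an $r>0$, independent of $k$, such that
$$(t,u)\mapsto H^k\rho(t,tu)$$
maps $\{0<|t|<r,\ |u|<r\}$ into $T-C$. Where $t$ is small, this map has the lift $h^k(t,tu)$. Every loop can be deformed into that region, so the lift extends to the whole domain, with values in $B$. The coefficient of $w_1^iw_2^l$ in $h^k$ is the coefficient of $t^{i+l}u^l$ in this lift. By Cauchy's estimate it has norm at most $r^{-i-2l}$, which proves the claim.

In particular the powers $J^k$ are bounded, so we may take $J=\mathrm{diag}(\mu_1,\mu_2)$. By Montel's theorem, a subsequence of the averages $\frac1K\sum_{k=0}^{K-1}J^{-k}h^k$ converges near $0$. The limit $\psi$ commutes with $G$ and satisfies $\psi'(0)=I$ and $\psi\circ h=J\circ\psi$. It lifts to the blowup of $0$ and descends to $\mathcal O(-d)$, where it is the required conjugacy. ∎

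**Theorem 2.2.** *$D$ lies in one Fatou component $U$. The fixed points in $D$ are the points of $\Sigma_0$, the points $q_s$, and one further point $r_s$ on each $\mathcal F^2_s$. At these points there are coordinates in which $\{b=0\}$ is $\Sigma_0$, $\mathcal F^1_s$, $\mathcal F^2_s$, respectively, and*
$$H(a,b)=(\lambda^{-i}a,\lambda^lb),\qquad (i,l)=(0,1),\ (1,2),\ (2,2m+1),\ \text{respectively}.\tag{2.1}$$

*Proof.* Apply case (i) of Lemma 2.1 to $\Sigma_0$. Then $p_s$ is in the Fatou set, so case (ii) applies to $\mathcal F^1_s$, with $(\alpha,\beta,d)=(\lambda,1,2)$. Then $q_s$ is in the Fatou set, so case (ii) applies to $\mathcal F^2_s$, with $(\alpha,\beta,d)=(\lambda^2,\lambda^{-1},m+1)$. ∎

## §3. The rotation domain

By Lemma 2.1, $\Sigma_0$ has a neighborhood $W\subset U$ which is a disk bundle, with $H$ acting as multiplication by $\lambda$ in the fibers.

**Proposition 3.1.** *Fiber multiplication on $W$ extends to a continuous action $\zeta\mapsto A_\zeta$ of the unit circle on $U$ by automorphisms, with $A_\lambda=H$. Thus $U$ is a rotation domain of rank 1.*

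*Proof.* Let $\mathcal G$ be the closure of $\{H^k:k\ge0\}$ among the holomorphic maps $U\to\mathcal X$. It is compact. Each element of $\mathcal G$ acts on $W$ as multiplication by some $\zeta$, and is determined by $\zeta$. This gives a continuous bijection, hence a homeomorphism, of $\mathcal G$ onto the circle. Let $\zeta\mapsto A_\zeta$ be its inverse.

Given $p\in U$, we have $A_\xi(p)\in U$ for all $\xi$ near 1. Every $\zeta$ is of the form $\lambda^k\xi$ with such a $\xi$, so $A_\zeta(p)=H^kA_\xi(p)\in U$. The group law holds on $W$, and therefore on $U$. ∎

Let $\Delta$ be the unit disk. We need the following extension theorem, which also applies to meromorphic maps into $\mathcal X$ because $\mathcal X$ is projective.

*Levi* ([Le]; see [Si]). Let $P$ be a connected complex manifold, $P_0\subset P$ a nonempty open set, and $r<1$. Every meromorphic function on $(\{r<|\zeta|<1\}\times P)\cup(\Delta\times P_0)$ extends meromorphically to $\Delta\times P$.

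Since the powers of $\lambda$ are dense in the circle, we also have:

$(*)$ *An analytic subset of $\{0<|\zeta|<r\}$ that is invariant under $\zeta\mapsto\lambda\zeta$ is either empty or the whole punctured disk.*

**Proposition 3.2.** *The map $A(\zeta,p)=A_\zeta(p)$ extends meromorphically to a neighborhood of $\overline\Delta\times U$ and is holomorphic where $\zeta\ne0$. For $0<|\zeta|,|\xi|\le1$, the map $A_\zeta$ sends $U$ injectively into $U$, and $A_\zeta A_\xi=A_{\zeta\xi}$.*

*Proof.* A continuous circle action by biholomorphic maps is the flow of a holomorphic vector field [BM]. For each relatively compact domain $P\subset U$, flowing for complex times extends $A$ holomorphically to the product of $P$ with an annulus around the unit circle. On $W$, fiber multiplication defines $A$ for all $|\zeta|\le1$. Levi's theorem, applied to an exhaustion of $U$, gives the meromorphic extension. By analytic continuation,
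$$A(\lambda\zeta,p)=H(A(\zeta,p)).\tag{3.1}$$

Fix $p\in U$. The set of $\zeta\ne0$ for which $(\zeta,p)$ is a point of indeterminacy is analytic. It is invariant by (3.1), and it does not contain 1. By $(*)$ it is empty. For $p'\ne p$, the same reasoning applies to the set of $\zeta\neq0$ with $A_\zeta(p)=A_\zeta(p')$. So each $A_\zeta$ is holomorphic and injective, and hence is an open embedding.

The maps $H^k\circ A_\zeta=A_{\lambda^k\zeta}$ form a normal family, so $A_\zeta(U)$ lies in the Fatou set. By connectedness of $(\overline\Delta-0)\times U$, it lies in $U$. The composition law again extends from $W$. ∎

**Proposition 3.3.** *For every $p\in U$, the point $A_\zeta(p)$ approaches $D$ as $\zeta\to0$.*

*Proof.* Let $\Gamma\subset\Delta\times U\times\mathcal X$ be the graph of the meromorphic map $A$. It is irreducible of dimension 3, and $\Gamma_0=\Gamma\cap\{\zeta=0\}$ has dimension 2. Its fiber $K_p\subset\mathcal X$ over $(0,p)$ is a compact analytic set, consisting of all limits of $A_\zeta(p')$ as $\zeta\to0$ and $p'\to p$. It suffices to show that $K_p\subset D$.

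The set $K_p$ is connected, being a decreasing intersection of compact connected sets. It is $H$-invariant by (3.1). It meets $\Sigma_0$, because $A(0,\cdot)$ is defined on a dense connected open subset of $U$ and takes values in $\Sigma_0$ there, as it does on $W$. By Proposition 1.3, either $K_p\subset D$ or $K_p=\mathcal X$.

The points $p$ with $K_p=\mathcal X$ form a discrete set, since each gives an irreducible component of $\Gamma_0$. Suppose $p$ is one of them, and let $e\in\mathcal X-D$. The fiber of $\Gamma\to\mathcal X$ over $e$ has positive dimension at $(0,p,e)$, but it meets $\Gamma_0$ in a discrete set. So $e=A_\zeta(p')$ for some $\zeta\ne0$ and $p'\in U$, and hence $e\in U$. Thus $U=\mathcal X$, and the iterates of $H$ are equicontinuous on $\mathcal X$. This contradicts positive entropy. ∎

## §4. Global linearization

To obtain $\mathcal L$ from $\mathcal Y$, blow up each point $\mathcal F^2_s\cap\Lambda_s$. Then, $m-1$ more times, blow up the point where $\mathcal F^2_s$ meets the newest fiber. All centers are fixed by the maps $L_\zeta(x,y)=\zeta^{-1}(x,y)$, $\zeta\in\mathbf C^*$, which therefore act on $\mathcal L$. We have $L=L_\lambda$.

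Let $D'$ be the copy of $D$ in $\mathcal L$. The surfaces $\mathcal X$ and $\mathcal L$ coincide on $\mathbf C^2$ and near $\Sigma_0$. With $(t,z)=(t_s,z_s)$ we have $L_\zeta(t,z)=(\zeta t,\zeta^{-2}z)$. The following charts of $\mathcal L$ cover $D'$.

| Curve $\{b'=0\}$ | Coordinates $(a',b')$ | $(i,l)$ |
|---|---|---|
| $\Sigma_0$ | $(y/x,\,1/x)$, or $(t^2z,\,1/(tz))$ at $p_s$ | $(0,1)$ |
| $\mathcal F^1_s-p_s$ | $(tz,\,1/z)$ | $(1,2)$ |
| $\mathcal F^2_s-q_s$ | $(z,\,t/z^m)$ | $(2,2m+1)$ |

In each chart we have, with the same exponents as in (2.1),
$$L_\zeta(a',b')=(\zeta^{-i}a',\zeta^lb').\tag{4.1}$$

**Theorem 4.1.** *The formula $\Phi=\lim_{\zeta\to0}L_\zeta^{-1}A_\zeta$ defines an injective holomorphic map $U\to\mathcal L$. It satisfies $\Phi(D)=D'$ and $\Phi A_\zeta=L_\zeta\Phi$ for $0<|\zeta|\le1$.*

*Proof.* On $\Delta\times W$ the map $A$ is holomorphic, $A_0$ takes values in $\Sigma_0$, and $A_\zeta$ fixes $\Sigma_0$ pointwise with normal multiplier $\zeta$. So in the charts along $\Sigma_0$ the function $b'\circ A$ is divisible by $\zeta b'$, and
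$$L_\zeta^{-1}A_\zeta(a',b')=\big(a'+O(b'),\ b'+O(b'^2)\big)$$
is holomorphic at $\zeta=0$ as well.

It follows that the meromorphic functions $\zeta\cdot(x\circ A)$ and $\zeta\cdot(y\circ A)$ have no pole along the connected hypersurface $\{0\}\times U$. Their restrictions to it define $\Phi$ as a meromorphic map from $U$ to $\mathcal L$. It fixes $\Sigma_0$ pointwise and is locally biholomorphic there. The law $A_\xi A_\zeta=A_{\xi\zeta}$ gives $\Phi A_\zeta=L_\zeta\Phi$.

Let $V\subset U$ be the open set where $\Phi$ is locally biholomorphic. Since $\Phi=L_\zeta^{-1}\Phi A_\zeta$,
$$A_\zeta(p)\in V\ \text{ for some } 0<|\zeta|\le1\quad\Longrightarrow\quad p\in V.\tag{4.2}$$

We show that $D\subset V$, treating first $C=\mathcal F^1_s$ and then $C=\mathcal F^2_s$. Let $(e,e_*)$ be $(p_s,q_s)$ or $(q_s,r_s)$, respectively. Let $C'$ be the corresponding curve in $\mathcal L$, with fixed points $e',e'_*$. Assume that $e\in V$ and that $\Phi$ takes the germ $(C,e)$ to $(C',e')$. This holds for $\mathcal F^1_s$, because $A_\zeta$ and $L_\zeta$ both preserve that curve.

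Choose an affine coordinate on $C-e_*$ centered at $e$. There $H$ is multiplication by $\lambda^i$, with $i=1$ or $2$, so by $(*)$ the map $A_\zeta$ is multiplication by $\zeta^i$. The same holds for $L_\zeta$ on $C'-e'_*$. By (4.2) we have $C-e_*\subset V$, and by equivariance $\Phi$ maps $C-e_*$ linearly onto $C'-e'_*$.

Now use the coordinates (2.1) at $e_*$ and (4.1) at $e'_*$. The functions $(a'\circ\Phi)/a$ and $(b'\circ\Phi)/b$ are $H$-invariant. They are holomorphic and nonzero near a small circle $\{|a|=r,\ b=0\}$. Their Laurent series there contain only monomials $a^\mu b^\nu$ with $\nu\ge0$ and $i\mu=l\nu$. Hence both functions are holomorphic at the origin, and they are nonzero constants on $\{b=0\}$. Thus
$$\Phi(a,b)=(a\cdot\text{unit},\ b\cdot\text{unit}),$$
and $e_*\in V$.

At $q_s$ the curve $\mathcal F^2_s$ is $\{a=0\}$. Indeed, it is an invariant graph $a=g(b)$, and the equation $g(\lambda^2b)=\lambda^{-1}g(b)$ forces $g=0$. Its copy in $\mathcal L$ is $\{a'=0\}$. So our assumption passes from $\mathcal F^1_s$ to $\mathcal F^2_s$.

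We conclude that $D\subset V$ and that $\Phi$ maps $D$ bijectively onto $D'$. As $D$ is compact, $\Phi$ is biholomorphic on a neighborhood of $D$. By Proposition 3.3, the injective map $A_\zeta$ carries any two given points of $U$ into this neighborhood once $\zeta$ is small. Hence $\Phi=L_\zeta^{-1}\Phi A_\zeta$ is holomorphic and injective on $U$. ∎

Put $\Omega=\Phi(U)$. Then $L_\zeta\Omega\subset\Omega$ for $0<|\zeta|\le1$. For $v\in\Omega$, the rational map $\zeta\mapsto L_\zeta v$ extends to $\zeta=0$. Its value $v_0$ there is a fixed point, and $v_0\in D'$ by Proposition 3.3.

*Proof of Theorem A.* After Propositions 1.2, 1.3, 3.1 and Theorem 2.2, it remains to find the disks, and we may do so in $\Omega$.

Suppose $v\in\Omega$ is not fixed. In the chart (4.1) at $v_0$ we have $L_\zeta v=v_0+(0,\kappa\zeta^l)$ for small $\zeta$, with $\kappa\neq0$. By the group law, $L_\zeta v$ is then an injective immersion of the variable $\zeta^l\in\mathbf C$. So for small $\varepsilon>0$, the set $\{L_\zeta v:|\zeta|<1+\varepsilon\}$ is an embedded disk in $\Omega$ through $v$, and $L$ rotates it by $\lambda^l$. If $v$ is fixed, then $v=v_0\in D'$, and by (4.1) it is the center of such a disk. ∎

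**Lemma 4.2.** *The domain $\Omega'=\Omega\cap\mathbf C^2$ is pseudoconvex.*

*Proof.* The compact curves $\Lambda_s\subset\mathcal L$ are $L_\zeta$-invariant and disjoint from $D'$, so $\Omega$ does not meet them. In the coordinates $(t,w)=(1/x,y/x)$ we therefore have
$$\Omega'=\{(t,w):\ w\in\Sigma_0-\{p_0,\dots,p_{n-1}\},\ \ 0<|t|<R(w)\},$$
where $R$ is lower semicontinuous with values in $(0,\infty]$. By Hartogs' criterion, such a domain is pseudoconvex if $-\log R$ is subharmonic. So let $\overline B$ be a closed disk in the base, and let $Q$ be a polynomial with $|e^Q|<R$ on $\partial B$. We must show that $|e^Q|\le R$ on $B$.

The map $\Psi(\tau,w)=\Phi^{-1}(\tau e^{Q(w)},w)$ is holomorphic for $\tau\in\Delta$ and $w$ near $\partial B$, and also for $\tau$ near $0$ and $w\in B$. By Levi's theorem it extends meromorphically to $\Delta\times B$, and $\Psi(\lambda\tau,w)=H\Psi(\tau,w)$. Its indeterminacy set is discrete, misses $\{\tau=0\}$, and is invariant under $\tau\mapsto\lambda\tau$. So this set is empty.

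If $\Psi(\tau,w)=\Psi(\tau',w')$, then by $(*)$ we have $\Psi(\zeta\tau,w)=\Psi(\zeta\tau',w')$ for all $0<|\zeta|\le1$. Taking $\zeta$ small gives $(\tau,w)=(\tau',w')$. Thus $\Psi$ is an open embedding that conjugates a rotation to $H$. Its image is a connected subset of the Fatou set that meets $U$, so it lies in $U$. By analytic continuation, $\Phi\Psi(\tau,w)=(\tau e^{Q(w)},w)$ on all of $\Delta\times B$. These points therefore lie in $\Omega$, and $|e^Q|\le R$ on $B$. ∎

*Proof of Theorem B.* Theorem 4.1 with $\zeta=\lambda$ gives the conjugacy. A periodic point $v\in\Omega$ is fixed by $L_\zeta$ for a dense set of $\zeta$ in the circle, hence for all $\zeta$. So $v=v_0\in D'$. The inclusions $L_\zeta\Omega\subset\Omega$ say that $\Omega'$ is circled and complete at infinity, and Lemma 4.2 gives pseudoconvexity. ∎

**Remark 4.3.** Suppose the last step in the construction of $\mathcal L$ has only one blowup on each $\mathcal F^2_s$, as in [BK2, §5]. Then the pairs of multipliers at the fixed points of $L$ are
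$$(\lambda^{-1},\lambda^{-1}),\quad(1,\lambda),\quad(\lambda^{-1},\lambda^2),\quad(\lambda^{-2},\lambda^3),\quad(\lambda^{-3},\lambda).$$
By Theorem 2.2, $U$ contains the fixed point $r_s$, with multipliers $(\lambda^{-2},\lambda^{2m+1})$. So for $m\ge2$ there is no conjugacy of $(H,U)$ into that model.

**Remark 4.4.** The proofs above do not need the fact that $R<\infty$ [BK2, Lemma 5.5], but it follows quickly. If $R(w)=\infty$, then $\psi(t)=\Phi^{-1}(t,w)$ is an entire curve, not contained in $D$, with $\psi(\lambda t)=H\psi(t)$. For $\theta\in H^2(\mathcal X,\mathbf R)$, let $T_\theta$ be the sum of the Nevanlinna characteristics of the curves $f^s\circ\psi$, $0\le s<n$. Up to bounded terms, $T_\theta$ is linear in $\theta$ and $f^*$-invariant, so it is bounded when $\theta$ is in the image of $f^*-1$.

This image contains $S^\perp$, because all invariant classes lie in $S\otimes\mathbf R$. In particular it contains $Z+|\chi(1)|\ell$, where $\ell$ is the pullback of a line. By the First Main Theorem $T_Z$ is bounded below, so $T_\ell$ is bounded. Hence $\pi\circ\psi$ is constant, a contradiction.
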